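# Sharp delay laws for Hopf and competition instabilities of spikes, and the role of the continuous spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tzou, Ward and Kolokolnikov predicted the delay of spike instabilities under a slow parameter ramp by integrating the eigenvalue of a nonlocal eigenvalue problem (NLEP). We determine the delay rigorously, for the full nonlinear equations, in their two examples with a ramped parameter. For the Hopf bifurcation of a Gierer–Meinhardt spike we prove their formula, with an error of the order of the ramp speed. It holds whenever the critical eigenvalues start as a complex pair, even if that pair starts to the left of the edge of the continuous spectrum. For the competition instability of two Gray–Scott spikes, their formula holds if the eigenvalue λ starts above −1 and fails if it starts below −1. The correct law replaces λ by max(λ, −1). The correction is of order one, and it can decide whether competition sets in before the spikes reach their saddle node.

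## 1 Introduction

When a parameter drifts slowly across a stability threshold, the instability often becomes visible only well beyond it [2, 9]. Tzou, Ward and Kolokolnikov [15] studied this delay for spike patterns. They used a WKB ansatz, according to which the instability appears when the integral of the real part of the NLEP eigenvalue returns to zero. Their derivation is formal and linear, and they supported it by simulations.

We consider the two systems in which they ramp a parameter. The first is the Gierer–Meinhardt (GM) model on the line,

$$v_t=\varepsilon^2v_{xx}-v+\frac{v^3}{u^2},\qquad \tau u_t=u_{xx}-u+\frac{v^3}{\varepsilon},\qquad \tau=\tau_0+\sigma t. \tag{1.1}$$

The second is the Gray–Scott (GS) model on $|x|<1$ with Neumann conditions,

$$v_t=\varepsilon^2v_{xx}-v+Auv^3,\qquad 0=Du_{xx}+1-u-\frac{uv^3}{\varepsilon},\qquad A=A_0-\varepsilon t. \tag{1.2}$$

As in the analysis of [15], the inhibitor in (1.2) is quasi-static. The sign of the term $uv^3/\varepsilon$ is the one used in their appendix.

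A simple ODE shows what the WKB ansatz can miss. If $z_1'=-z_1$ and $z_2'=\lambda(\varepsilon t)z_2+\varepsilon z_1$, then

$$z_2(t)=e^{\int_0^t\lambda}\Big(z_2(0)+\varepsilon z_1(0)\int_0^t e^{-\int_0^s(1+\lambda)}\,ds\Big).$$

The ansatz keeps only the first term. If $\operatorname{Re}\lambda$ starts below $-1$, the integrand in the second term becomes exponentially large. For real $\lambda$ nothing cancels it. For complex $\lambda$ it oscillates, and the outcome depends on continuation to complex time. In (1.1) and (1.2) the role of $z_1$ is played by the continuous spectrum $(-\infty,-1]$ of the activator.

Complex time was introduced into this subject by Shishkova [13] and developed by Neishtadt [11, 12], whose conditions for ODEs allow additional stable modes. Kaklamanos, Kuehn, Popović and Sensi [7] showed that a collision of two real eigenvalues changes the entry–exit relation in ODEs. For PDEs, Su [14] proved delay in a FitzHugh–Nagumo equation, and Kaper, Vo and Goh [5, 8] computed spatially dependent buffer curves. Avitabile, Desroches, Veltz and Wechselberger [1] gave a general rigorous theory by centre manifold reduction. That theory is local near the bifurcation point, so it does not locate the exit for a distant starting value or in the limit $\varepsilon\to0$. We know of no earlier proof or correction of the formulas in [15].

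Our main results are as follows.

- **Theorem 1 (§2)** proves the Hopf formula of [15] for (1.1), with error $O(\sigma)$, uniformly in $\varepsilon\le\sigma$. It covers $0.054\le\tau_0<\tau_H\approx2.114$, although the Hopf pair is not the slowest mode when $\tau_0<0.75$.
- **Theorem 2 (§3)** gives the exit point for (1.2) up to $O(\varepsilon)$, for every $D$ and every stable starting value but one. For $D\ge16$ it disagrees with [15] by an amount of order one on an interval of starting values.

The perturbations are small but do not shrink with $\varepsilon$ or $\sigma$. Constructions and routine estimates are in the appendices.

Throughout, $\langle f,g\rangle=\int_{\mathbb R}fg\,dy$ and

$$w=\sqrt2\operatorname{sech}y,\quad b=\int w^3=\pi\sqrt2,\quad L_0=\partial_y^2-1+3w^2,\quad P=2-3\operatorname{sech}^2y .$$

We use $L_0w^2=3w^2$, which makes the NLEP explicitly solvable [10], together with

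$$L_0P=-P,\qquad \textstyle\int w^5=3b/2,\qquad \langle P,w^2\rangle=0,\qquad \langle P,w^3\rangle=-b/4 .$$

Positive constants $c,C$ do not depend on $\varepsilon$, $\sigma$ or the perturbation size $\delta$. We write $f\asymp g$ for $cg\le f\le Cg$. Other notation is local to each example and its appendix.

## 2 Example 1: Hopf bifurcation of a GM spike on the line

### 2.1 The spike and the law of delay

Let $y=x/\varepsilon$ and $U_0=\sqrt{2/b}$. System (1.1) has an even positive equilibrium, independent of $\tau$, with

$$v_\varepsilon=U_0w(y)+O(\varepsilon e^{-|y|/2}),\qquad u_\varepsilon=U_0e^{-|x|}(1+O(\varepsilon)). \tag{2.1}$$

Such pulses are well known [4], and Appendix B proves these estimates. We write $X=(\phi(y),\eta(x))=(v-v_\varepsilon,u-u_\varepsilon)$. We work with even continuous pairs vanishing at infinity, with the norm

$$\|X\|=\|\phi\|_\infty+\|\phi\|_{L^1(dy)}+\|\eta\|_\infty .$$

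As $\varepsilon\to0$, the linearization becomes $X_t=\mathcal A(\tau)X$, namely

$$\phi_t=L_0\phi-2w^3\eta(0),\qquad \tau\eta_t=\eta_{xx}-\eta+\tfrac6b\langle w^2,\phi\rangle\,\delta_{x=0}.$$

For $\operatorname{Re}\tau>0$, its spectrum consists of the rays $(-\infty,-1]$ and $\tau^{-1}(-\infty,-1]$ and the eigenvalues

$$\lambda=3-9/\mu,\qquad \mu^3-(1+3\tau)\mu+9\tau=0,\qquad \operatorname{Re}\mu>0. \tag{2.2}$$

Here $\mu^2=1+\tau\lambda$, so this is the dispersion relation of [15].

For real $\tau$, the eigenvalues form a nonreal pair $\lambda_\pm$, with $\operatorname{Im}\lambda_+>0$, exactly when $4(1+3\tau)^3<2187\tau^2$. This is an interval $(\tau_a,\tau_b)$ with $0.05<\tau_a<0.054$ and $\tau_b>19$. The left eigenvector of $\lambda_+$ is

$$p_\tau X=\langle w^2,\phi\rangle-\frac{3b\tau}{2\mu}\int e^{-\mu|x|}\eta\,dx .$$

Let $q_\tau$ be the right eigenvector with $p_\tau q_\tau=1$, and let $\Pi_\tau=q_\tau p_\tau$.

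Write the negative root of the cubic as $-\sqrt{j\tau}$. The squares of the three roots sum to $2+6\tau$, so

$$\operatorname{Re}\lambda_+=3-j/2,\qquad (j-3)\sqrt\tau-1/\sqrt\tau=9/\sqrt j .$$

Hence $\operatorname{Re}\lambda_+$ increases strictly with $\tau$. It equals $-1$ at $\tau=(161+9\sqrt{241})/400\approx0.752$, equals $0$ at $\tau_H=(39+9\sqrt{17})/36$, and equals $1/2$ at $\tau=5$. The inequality $2(1+3\tau)^3>81\tau^2$ gives $j\tau<2+6\tau$, that is, $\operatorname{Re}\lambda_+>-1/\tau$.

For $\tau_a<\tau_0<\tau_H$, define

$$\Psi(\tau)=\int_{\tau_0}^\tau\operatorname{Re}\lambda_+\,d\tau' .$$

Then $\Psi(18)>13/2-\log44>0$, so $\Psi$ has a unique zero $\tau^*\in(\tau_H,18)$. This is the exit value predicted in [15].

**Theorem 1.** *Fix $\tau_0\in(\tau_a,\tau_H)$ and $c_0>0$. There is $\delta_0>0$ with the following property. Let $\delta,\delta'\in(0,\delta_0]$, and let the initial data be even and satisfy $v\ge0$ and*

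$$|\phi|\le\delta e^{-|y|/2},\qquad |\eta|\le\delta e^{-|x|},\qquad |p_{\tau_0}X|\ge c_0\delta .$$

*If $0<\varepsilon\le\sigma\le\sigma_0(\delta,\delta')$, the solution of (1.1) satisfies $\|X\|\le C\delta$ for $\tau\le\tau_H$. From then until $\|X\|$ first reaches $\delta'$,*

$$c\,\delta e^{\Psi(\tau)/\sigma}\le\|X\|\le C\delta\big(e^{\Psi(\tau)/\sigma}+e^{-c/\sigma}\big). \tag{2.3}$$

*That level is reached at $\tau=\tau^*+O(\sigma)$, where the constant may depend on $\delta'/\delta$.*

The perturbation used in [15], proportional to $(v_\varepsilon\cos(\pi y)e^{-y^2},0)$, is admissible because $w^3e^{-y^2}$ has a positive Fourier transform.

### 2.2 Proof of Theorem 1

For small $\tau_0$, the projection $p_\tau X$ is dominated by leakage from the continuous spectrum. We therefore measure the Hopf amplitude as the distance to an invariant complex hypersurface, which we construct along paths in complex $\tau$.

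**Step 1: paths.** Consider $\tau=\xi-is$ with $\tau_0\le\xi\le19$ and $s\ge0$. An imaginary root $\mu$ of the cubic forces $\operatorname{Re}\tau\le0$, and a real root forces $\tau$ to be real. So $\lambda_\pm$ continue holomorphically to this half-strip, remain its only eigenvalues, and satisfy $\pm\operatorname{Im}\lambda_\pm>0$.

As $s\to\infty$, the two roots with positive real part behave like $3$ and $\sqrt{3\tau}$. Thus $\lambda_+\sim8/\tau$ and $3-\lambda_-\sim9/\sqrt{3\tau}$. It follows that

$$|\lambda_\pm|\le C,\qquad \pm\operatorname{Im}\lambda_\pm\ge c/(1+s).$$

For $\alpha\in[\tau_0,18]$ define

$$\gamma_\alpha(r)=\alpha+(19-\alpha)r-i(e^{Lr}-1),\qquad 0\le r\le1 .$$

All these paths have the same endpoint. Take $\operatorname{Re}\tau/\sigma$ as the time variable along them. This multiplies the right-hand side of the equation by $\zeta=1-im$, where $m\ge L(1+s)/19$.

Fix $L$ so large that $\operatorname{Re}(\zeta\lambda_+)\ge1$ and $\operatorname{Re}(\zeta\lambda_-)\le-1$. Both rays are rotated into the open left half-plane, since $\operatorname{Re}\zeta>0$ and $\operatorname{Re}(\zeta/\tau)>0$. By compactness there is $T$ such that, along all the paths and for $T'\ge T$,

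$$|e^{T'\zeta\lambda_+}|\ge4,\qquad \|e^{T'\zeta\mathcal A}(I-\Pi)\|\le\tfrac14. \tag{2.4}$$

We also take $T$ so large that $\|e^{T\mathcal A}(I-\Pi-\bar\Pi)\|\le\frac14$ for real $\tau\in[\tau_0,18]$.

**Step 2: truncation.** The term $v^3/u^2$ is not holomorphic on any ball, because $u_\varepsilon$ decays. We multiply its nonlinear Taylor remainder by a smooth even cutoff, equal to $1$ on $|x|\le R$ and $0$ on $|x|\ge2R$, where

$$R=8+4\int_{\tau_0}^{18}(1+|\operatorname{Re}\lambda_+|)\,d\tau .$$

Call the truncated equation $X_t=\mathcal F(\tau,X)$. The next lemma is proved in Appendix B.

**Lemma 2.1.** *Let $\Phi$ advance the truncated equation by a time $T'\in[T,2T]$, starting from a point $\tau$ on one of the paths or on the real axis (where $\zeta=1$). On a fixed small ball, $\Phi$ is holomorphic, $\Phi(0)=0$, and*

$$\|D\Phi(X)-e^{T'\zeta\mathcal A(\tau)}\|\le C(\sigma+\|X\|).$$

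*During the step the norm is at most $C\|X\|$. While the solution of (1.1) remains in a small ball, it solves the truncated equation with a forcing of norm at most $Ce^{-R/4\varepsilon}\|X\|^2$.*

**Step 3: the invariant hypersurface.**

**Lemma 2.2.** *There is $C_1$ such that the following holds for small $\rho$ and $\sigma$. For each $Z\in\ker p_\alpha$ with $\|Z\|\le\rho$, exactly one solution along $\gamma_\alpha$ has norm at most $2C_1\rho$, has $(I-\Pi_\alpha)X=Z$ initially, and has $pX=0$ at the endpoint. Its norm is at most $C_1\|Z\|$, and its initial value is $Z+H_\alpha(Z)q_\alpha$.*

*Here $H_\alpha(0)=0$, and $H_\alpha$ has Lipschitz constant at most $C(\sigma+\varrho)$ on $\|Z\|\le\varrho$. The graphs $\mathcal W_\alpha$ of $H_\alpha$ are invariant under the truncated flow in real time, as long as $\|(I-\Pi)X\|\le\rho$.*

*Proof.* Divide $\gamma_\alpha$ into steps of length $T_n\in[T,2T]$, and write $X_n=\xi_nq_n+Z_n$ with $Z_n\in\ker p_n$. Since $p$ and $q$ change by $O(\sigma)$ in one step, Lemma 2.1 gives

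$$\xi_{n+1}=e^{T_n\zeta\lambda_+}\xi_n+r_n(X_n),\qquad Z_{n+1}=(I-\Pi_{n+1})e^{T_n\zeta\mathcal A}Z_n+\tilde r_n(X_n).$$

The remainders vanish at $0$ and have Lipschitz constant at most $C(\sigma+\varrho)$ on the ball of radius $\varrho$. Solve the first recursion backward from the final value $0$, and the second forward from $Z_0=Z$. By (2.4) this defines a contraction on bounded sequences, as in the Lyapunov–Perron method. It gives existence, uniqueness and the bound $C_1\|Z\|$. The Lipschitz estimate follows because $\xi_0$ is a geometric sum of the $r_n$.

For invariance, take a real-time solution, and let $X(r,\alpha)$ be its continuation along $\gamma_\alpha$ from its value at $\tau=\alpha$. For fixed $\varepsilon$ this function is smooth, by parabolic regularity. Because $\mathcal F$ is holomorphic, the quantity

$$Y=\partial_\alpha X-\sigma^{-1}(\partial_\alpha\gamma_\alpha)\mathcal F$$

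solves $\partial_rY=\sigma^{-1}(\partial_r\gamma_\alpha)D_X\mathcal F\,Y$. It vanishes at $r=0$, hence for all $r$. Since $\partial_\alpha\gamma_\alpha=0$ at $r=1$, the endpoint value $X(1,\alpha)$ is locally constant in $\alpha$.

Now consider the set of $\alpha$ for which the real-time solution lies in $\mathcal W_\alpha$. It is closed, by continuous dependence and the bound $C_1\rho$. It is also open: continuations from nearby $\alpha$ have norm below $2C_1\rho$ and the same endpoint value, so uniqueness applies. ∎

**Step 4: the amplitude.** Let $X_n$ be the solution of (1.1) at time $nT$, and set $\tau_n=\tau_0+\sigma nT$. We follow it while $\|X_n\|\le\rho'$ and $\tau_n\le18$, where $\rho'$ is a small multiple of $\rho$. Define

$$a_n=p_nX_n-H_{\tau_n}\big((I-\Pi_n)X_n\big).$$

Then $|a_0|\asymp\delta$ and $|a_n|\le C\|X_n\|$. The point $X_n-a_nq_n$ lies in $\mathcal W_{\tau_n}$, so its image under $\Phi$ lies in $\mathcal W_{\tau_{n+1}}$. Comparing this image with $X_{n+1}$ gives

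$$a_{n+1}=e^{T\lambda_+(\tau_n)}a_n\big(1+O(\sigma+\|X_n\|)\big)+O(e^{-R/4\varepsilon}). \tag{2.5}$$

By induction, $|a_n|\ge|a_0|e^{-(R/4-2)/\sigma}$. Since $\varepsilon\le\sigma$, the last term in (2.5) is therefore at most $\sigma|a_n|$, and we absorb it.

Next let $Y_n=X_n-2\operatorname{Re}(\Pi_nX_n)$. Lemmas 2.1 and 2.2 give

$$\|Y_{n+1}\|\le\tfrac14\|Y_n\|+C(\sigma+\rho')\|X_n\|,\qquad \|X_n\|\le C(|a_n|+\|Y_n\|).$$

Consequently

$$\|X_n\|\le C\Big(2^{-n}\delta+\sum_{k\le n}2^{k-n}|a_k|\Big). \tag{2.6}$$

Lemma A.2, applied to the linear interpolant of $\log|a_n|$, gives $\sum_{k\le n}|a_k|\le C(\delta+|a_n|)\le C$. By (2.6), $\sum\|X_k\|\le C$. The error factors in (2.5) therefore have a product bounded above and below, and

$$|a_n|\asymp\delta e^{\Psi(\tau_n)/\sigma}.$$

Inserting this into (2.6) gives $\|X\|\le C\delta$ up to $\tau^*$, and gives (2.3) at the times $nT$. Lemma 2.1 covers intermediate times. For $\delta_0\ll\rho'$, the solution thus reaches $\delta'$ before it leaves the ball. The exit estimate follows from $\Psi'(\tau^*)>0$. ∎

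## 3 Example 2: Competition between two GS boundary spikes

### 3.1 The spikes and the corrected law of delay

Put

$$\theta=D^{-1/2},\qquad G_+=\tfrac\theta2\coth\theta,\qquad G_-=\tfrac\theta2\tanh\theta,\qquad \chi=\coth^2\theta .$$

On the upper branch of [15], the inhibitor level $U\in(0,1/3)$ at the spikes solves $\sqrt U(1-U)=bG_+A^{-3/2}$. In terms of $z=\chi U/(1-U)\in(0,\chi/2)$, the branch and its competition eigenvalue are

$$A=A_s\Big(1+\frac z\chi\Big)z^{-1/3},\qquad \lambda=3-\frac9{2(1+z)},\qquad A_s=(bG_+)^{2/3}\chi^{1/3}.$$

In particular $\lambda'(A)<0$. Three values $A_m<A_-<A_e$ matter:

- the saddle node $A_m$, at $z=\chi/2$;
- the competition threshold $A_-$, at $z=1/2$, where $\lambda=0$;
- the edge value $A_e=2A_s(1+1/(8\chi))$, at $z=1/8$, where $\lambda=-1$.

The prediction of [15] is that competition appears when $\int_A^{A_0}\lambda=0$. The correct exponent turns out to be

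$$\Psi(A)=\int_A^{A_0}\max(\lambda,-1)\,dA' .$$

On $I=[-1/\varepsilon,1/\varepsilon]$, define the two spike profiles and their mismatch by

$$V_\pm(y,t)=\sqrt{AU}\,v(\pm(1-\varepsilon|y|),t),\qquad \Delta(t)=\max_x|v(x,t)-v(-x,t)| .$$

With $\lambda_0=\lambda(A_0)$, and with functions on $I$ extended by zero, set

$$\begin{aligned}
&\nu=0,&&J(\phi)=\langle w^2,\phi\rangle&&\text{if }A_0<A_e,\\
&\nu=1,&&J(\phi)=\langle P,\phi\rangle-\frac{3-\lambda_0}{6(1+\lambda_0)}\langle w^2,\phi\rangle&&\text{if }A_0>A_e .
\end{aligned}$$

**Theorem 2.** *Fix $D>0$, $c_0>0$, $A_f\in(A_m,A_-)$, and $A_0>A_-$ with $A_0\ne A_e$. There are $\delta_0,\delta_1>0$ with the following property. Let $0<\delta\le\delta_0$, and let the initial activator be continuous and nonnegative, with*

$$|V_\pm-w|\le\delta e^{-|y|/2},\qquad |J(V_+-V_-)|\ge c_0\delta .$$

*For all sufficiently small $\varepsilon$, the solution of (1.2) satisfies $\Delta\le C\delta$ for $A\ge A_-$. For $A_f\le A\le A_-$,*

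$$\Delta\asymp\delta\,\varepsilon^\nu e^{\Psi(A)/\varepsilon} \tag{3.1}$$

*as long as the right side is at most $\delta_1$.*

Suppose that $\Psi(A^*)=0$ for some $A^*\in(A_m,A_-)$. By (3.1), the mismatch then first regains a fixed small size at

$$A=A^*-\frac{\nu\,\varepsilon\log(1/\varepsilon)}{\lambda(A^*)}+O(\varepsilon).$$

If there is no such zero, $\Delta$ is exponentially small on every interval $[A_f,A_-]$. The perturbation used in [15] is proportional to $w^2$ at leading order, and $J(w^2)\ne0$ in both cases.

**Corollary 3.** *Let $D\ge16$. Then $A_0^m:=A_e+\int_{A_m}^{A_e}\lambda\,dA$ exceeds $A_e$. For $A_e<A_0<A_0^m$, competition sets in before the saddle node, and earlier than predicted in [15] by an amount independent of $\varepsilon$. For $A_0$ in this interval close to $A_0^m$, the formula of [15] predicts no onset before the saddle node at all.*

*Proof.* We have $\chi>D$ and

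$$\int_{A_m}^{A_e}\lambda\,dA=\frac{A_s}{3\chi}\int_{1/8}^{\chi/2}\lambda\,z^{-4/3}(\chi-2z)\,dz .$$

Substitute $z=x^3$ and use $\int_{1/2}^2x(1+x^3)^{-1}dx=\pi/(3\sqrt3)$. At $\chi=16$ the expression equals $3A_s(3\sqrt3\pi/16-63/64)>0$. For $\chi\ge16$, the $\chi$-derivative of the last integral is at least $9(\pi/(2\sqrt3)-3/4)>0$. Hence $A_0^m>A_e$.

For $A_0>A_e$ we have $\Psi(A_m)=A_0^m-A_0$. On $[A_m,A_e]$, $\Psi$ exceeds the exponent of [15] by the constant $\int_{A_e}^{A_0}(-1-\lambda)\,dA>0$. The claims follow from Theorem 2. ∎

### 3.2 Proof of Theorem 2

Let $d(t)=\max_\pm\|V_\pm-w\|_\infty$, $\omega=d+\varepsilon$ and $\gamma_-=2(3-\lambda)/(3b)$. The following reduction is proved in Appendix C.

**Lemma 3.1.** *There is $r>0$ such that, while $d\le r$ and $A\ge A_f$, the solution continues to exist and has these properties.*

*(i) $\omega(t)\le C\big(\delta e^{-ct}+\varepsilon+\Delta(t)+\int_0^te^{-c(t-s)}\Delta(s)\,ds\big)$.*

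*(ii) There is an even function $n(y,t)$ on $\mathbb R$, equal to $(AU)^{-1/2}(V_+-V_-)1_I$ at $t=0$, such that*

$$n_t=(L_0+1)n-\gamma_-w^3M+f,\qquad M=\langle w^2,n\rangle .$$

*With $N=\|n\|_\infty$ and $N^*(t)=\delta+\sup_{s\le t}N(s)$,*

$$|f|\le Ce^{-|y|/4}(\omega N+\varepsilon^{10}N^*),\qquad |e^t\Delta-N|\le\varepsilon^{10}N^* .$$

*(iii) If $t\ge c/\varepsilon$ and $\Delta(s)\le C\delta e^{-cs}$ for $s\le t$, then*

$$\langle w^2,f\rangle=\varepsilon\,\ell_A(n)+O(\varepsilon^{3/2}N+\varepsilon^{10}N^*).$$

*Here $\ell_A$ is linear and $|\ell_A(n)|\le C\sup_y|n|/(1+|y|)$. The function $\Gamma(A)=\ell_A(P)$ is continuous, and $\Gamma(A_e)<0$.*

Write $n=Mw^2/\langle w^2,w^2\rangle+n^\perp$. With the operator $K_t$ of Lemma A.1,

$$M'=(1+\lambda)M+\langle w^2,f\rangle,\qquad n^\perp(t)=K_tn(0)+\int_0^tK_{t-s}(f-\gamma_-w^3M)\,ds. \tag{3.2}$$

Dropping $f$ gives the formula of [15]. Part (iii) shows that the neglected term feeds the slowly decaying profile $P$ into $M$.

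Steps 1 and 2 concern the case $A_0>A_e$. Put $t_e=(A_0-A_e)/\varepsilon$ and $\Lambda(t)=\int_{t_e}^t(1+\lambda)\,ds$. Since $\lambda'(A)\le-c$, we have $\Lambda\asymp\varepsilon(t-t_e)^2$ and

$$\begin{aligned}
\Lambda(t)-\Lambda(s)&\le-c\varepsilon(t-s)(t_e-s)&&(s\le t\le t_e),\\
\Lambda(t)-\Lambda(s)&\ge c\varepsilon(t-s)(t-t_e)&&(t_e\le s\le t).
\end{aligned} \tag{3.3}$$

**Step 1: before the edge, $t\le t_e$.** Assume that $N\le C_1\delta(1+t)^{-1/2}$ up to the current time. In the next three estimates, $C'$ may depend on $C_1$. Parts (i) and (ii) give

$$|f|\le C'\delta\big(\delta e^{-ct}+\varepsilon(1+t)^{-1/2}\big)e^{-|y|/4}.$$

Solve the first equation in (3.2), split the integral at $s=t/2$, and use (3.3). This gives

$$\big|M-M(0)e^{\Lambda(t)-\Lambda(0)}\big|\le C'\delta\Big(\delta e^{-ct}+\frac{(1+t)^{-1/2}}{t_e-t+\varepsilon^{-1/2}}\Big). \tag{3.4}$$

The same splitting gives

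$$\int_0^t\frac{(1+t-s)^{-1/2}(1+s)^{-1/2}}{t_e-s+\varepsilon^{-1/2}}\,ds\le C\varepsilon^{1/4}(1+t)^{-1/2}.$$

Also $e^{\Lambda(t)-\Lambda(0)}\le e^{-ct}$. Hence (3.2) and Lemma A.1 yield

$$N\le\big(C+C'(\delta+\varepsilon^{1/4})\big)\,\delta(1+t)^{-1/2}.$$

Taking $C_1=2C$, and then $\delta$ and $\varepsilon$ small, proves the assumption up to $t_e$.

Let $n^{\rm old}(t)$ denote $n^\perp(t)$ with the integral in (3.2) stopped at $\min(t,t_e)$. For $t_e/2\le t\le C/\varepsilon$, the same estimates give $\|n^{\rm old}\|_\infty\le C\delta\varepsilon^{1/2}$ and, by (A.2),

$$n^{\rm old}=\frac{J(n(0))}{8\sqrt{\pi t}}\,P(y)+O\big(\delta\varepsilon^{1/2}(\delta+\varepsilon^{1/4})(1+|y|)\big). \tag{3.5}$$

Indeed, only $n(0)$ and the source $-\gamma_-w^3M(0)e^{\Lambda(s)-\Lambda(0)}$ contribute at leading order. Their combined pairing with $P$ is

$$\langle P,n(0)\rangle+\frac{\gamma_-(A_0)\langle P,w^3\rangle M(0)}{1+\lambda_0}+O(\delta\varepsilon)=J(n(0))+O(\delta\varepsilon).$$

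**Step 2: through the edge.** Let $t_2=t_e+\kappa/\varepsilon$, where $\kappa$ is small enough that $\lambda\le-1/2$ up to $t_2$. On $[t_e,t_2]$ we assume $\Delta\le\delta e^{-t/4}$, so that $\omega\le C\varepsilon$ and (iii) applies. Put

$$a=e^{-\Lambda}M,\qquad a^*(t)=\sup_{[t_e,t]}|a|,\qquad \varpi(t)=\big(\varepsilon(t-t_e)+\varepsilon^{1/2}\big)^{-1/2}.$$

By (3.3), for $t_e\le s\le t$,

$$\int_{t_e}^t(t-s)^{-1/2}e^{\Lambda(s)}\,ds\le C\varpi(t)e^{\Lambda(t)},\qquad \varpi(s)e^{\Lambda(s)}\le C\varpi(t)e^{\Lambda(t)}.$$

Thus (3.2) gives

$$\|n-n^{\rm old}\|_\infty\le C\Big(\varpi e^\Lambda a^*+\varepsilon^{1/2}\sup_{[t_e,t]}N+\varepsilon^9\delta\Big).$$

Using $N\le C\delta\varepsilon^{1/2}+\|n-n^{\rm old}\|_\infty$ to absorb the middle term, we obtain

$$\|n-n^{\rm old}\|_\infty\le C(\varpi e^\Lambda a^*+\delta\varepsilon). \tag{3.6}$$

On $[t_e/2,t_e]$, (3.4) gives $\|n-n^{\rm old}\|_\infty\le C\delta\varepsilon$.

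Now integrate $a'=e^{-\Lambda}\langle w^2,f\rangle$. The initial value and the times before $t_e/2$ contribute $O(\delta e^{-c/\varepsilon})$. For later times use (iii), (3.5), (3.6) and $\int e^{-\Lambda}\le C\varepsilon^{-1/2}$. For $t\in[t_e,t_2]$ this gives

$$a(t)=\varepsilon J(n(0))\int_{t_e/2}^t\frac{\Gamma(A(s))\,e^{-\Lambda(s)}}{8\sqrt{\pi s}}\,ds+O\big(\delta\varepsilon(\delta+\varepsilon^{1/4})\big)+O\Big(\int_{t_e}^t\varepsilon\varpi a^*\,ds\Big).$$

Since $\int_{t_e}^{t_2}\varepsilon\varpi\,ds\le C\sqrt\kappa$, we get $a^*\le C\delta\varepsilon$. With (3.6) and $\Lambda\le(t-t_e)/2$, this improves the assumed bound on $\Delta$, which therefore holds up to $t_2$. Laplace's method now gives

$$a(t_2)=\frac{\varepsilon\,\Gamma(A_e)\,J(n(0))}{4\sqrt{2|\lambda'(A_e)|(A_0-A_e)}}+O\big(\delta\varepsilon(\delta+\sqrt\kappa)\big)+o(\delta\varepsilon).$$

The constants here do not depend on $\kappa$. Because $\Gamma(A_e)\neq0$, we can fix $\kappa$ and $\delta_0$ so small that $|a(t_2)|\asymp\delta\varepsilon$. As $e^{\Lambda(t_2)}$ is exponentially large, we conclude that

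$$e^{-t_2}|M(t_2)|\asymp\delta\varepsilon^\nu e^{\Psi(A(t_2))/\varepsilon},\qquad N^*(t_2)\le C_2|M(t_2)|. \tag{3.7}$$

If instead $A_0<A_e$, then (3.7) holds at $t_2=0$ by hypothesis.

**Step 3: beyond the edge.** In both cases $1+\lambda\ge2c_1>0$ for $t\ge t_2$. Assume that $N^*\le C_3|M|$ on $[t_2,t]$. Then

$$|M'-(1+\lambda)M|\le CC_3\,\omega|M|,$$

so $|M|$ grows at rate at least $c_1$ if $r$ is small. Restart (3.2) at $t_2$ and use the boundedness of $K_t$ on $L^\infty$. This gives

$$N^*\le C\big(1+C_2+c_1^{-1}+c_1^{-1}C_3(r+\varepsilon)\big)|M| .$$

Taking $C_3$ large and then $r$ small closes this bootstrap.

Consequently $\Delta\asymp e^{-t}|M|$, and the logarithmic derivative of $e^{-t}|M|$ is $\lambda+O(\omega)$. Lemma A.2 gives $\int\Delta\,dt\le C$, and then (i) gives $\int\omega\,dt\le C$. Integrating from (3.7) proves (3.1) for all $t\ge t_2$ with $d\le r$.

Finally, $\Psi\le0$ for $A\ge A_-$. In the range stated in the theorem, (i) therefore gives $d\le C(\delta+\delta_1+\varepsilon)<r$. So the solution does not leave the region $d\le r$ there. ∎

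## 4 Discussion

In both examples the NLEP eigenvalue can start behind the edge of the continuous spectrum, but the consequences differ. The Hopf pair keeps its own exponent, because it is the only growing mode along suitable complex paths. The real competition eigenvalue must pass through the edge, where it acquires an amplitude proportional to $\varepsilon\Gamma(A_e)$. This coupling vanishes in the limit that defines the NLEP, yet it changes the delay at leading order.

The $O(\sigma)$ error in Theorem 1 is consistent with the observation in [15] that the numerical error roughly doubled with the ramp speed. The competition runs reported there used $D=3$ and $D=0.4$, outside the range of Corollary 3.

Several cases remain open. We have not treated the drifting spike of [15]. Theorem 1 assumes even data and excludes $\tau_0\le\tau_a$, where the eigenvalues are real. Theorem 2 assumes a quasi-static inhibitor and excludes $A_0=A_e$. Neither theorem describes the motion after the perturbation has become large.

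## Appendix A. Two tools used in both examples

We use the classical Darboux–Crum factorization [3]. Let

$$S=(\partial+\tanh y)(\partial+2\tanh y),\qquad S^*=\partial^2-3\tanh y\,\partial+P .$$

Direct computation gives

$$S(L_0+1)=\partial^2S,\qquad (L_0+1)S^*=S^*\partial^2,\qquad SS^*=(1-\partial^2)(4-\partial^2).$$

Put $W=(SS^*)^{-1}S$ and $K_t=S^*e^{t\partial^2}W$.

**Lemma A.1.** *For even $f$,*

$$e^{t(L_0+1)}f=e^{4t}\frac{\langle w^2,f\rangle}{\langle w^2,w^2\rangle}w^2+K_tf. \tag{A.1}$$

*Moreover $\|K_tf\|_\infty\le C\|f\|_\infty$ and $\|K_tf\|_\infty\le C(1+t)^{-1/2}(\|f\|_1+\|f\|_\infty)$. If $|f|\le e^{-|y|/4}$ and $t\ge1$, then*

$$K_tf=\frac{\langle P,f\rangle}{8\sqrt{\pi t}}P(y)+O\Big(\frac{1+|y|}t\Big). \tag{A.2}$$

*Proof.* The even kernel of $S$ in $L^2$ is spanned by $w^2$. So $S^*W$ is the orthogonal projection off $w^2$, and (A.1) follows from the intertwining relations. The operator $W$ has an exponentially decaying kernel and maps $L^p$ to $W^{2,p}$ for $1\le p\le\infty$. The bounds therefore follow from those for the heat equation. For (A.2), expand the heat kernel and use $\int Wf=\frac14\langle P,f\rangle$ and $S^*1=P$. ∎

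**Lemma A.2.** *Let $g$ be continuous and strictly increasing on $[0,\xi_1]$, with $g(0)<0<g(\xi_1)$. There is $\omega_0>0$ with the following property. If $\sigma$ is small, $\sigma t\le\xi_1$, and $|(\log\alpha)'(s)-g(\sigma s)|\le\omega_0$ on $[0,t]$, then $\int_0^t\alpha\le C(\alpha(0)+\alpha(t))$.*

*Proof.* Choose a window around the zero of $g$ on which $\int_0^\xi g\le-c$. For small $\omega_0$, the function $\alpha$ decays at a fixed exponential rate before the window. It is at most $\alpha(0)e^{-c/2\sigma}$ inside the window, and grows at a fixed exponential rate after it. ∎

## Appendix B. Construction and short-time estimates for the GM spike

**Equilibrium.** Work with even functions in the norm $\sup e^{|y|/2}|v|$. The stationary inhibitor is

$$u[v]=\tfrac12\int e^{-\varepsilon|y-y'|}v^3\,dy'=\tfrac12e^{-\varepsilon|y|}\Big(\int v^3+O(\varepsilon)\Big).$$

Near $U_0w$, the map $v\mapsto v-(1-\partial^2)^{-1}(v^3/u[v]^2)$ is therefore $O(\varepsilon)$-close in $C^1$ to its limit at $\varepsilon=0$. The limit map vanishes at $U_0w$, and its derivative there is the identity plus a compact operator.

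An element of the kernel solves $L_0\phi=\frac6bw^3\langle w^2,\phi\rangle$. Pairing with $w^2$ gives $\langle w^2,\phi\rangle=0$, and then $\phi=0$ by evenness. The contraction principle yields (2.1). The maximum principle in the tails gives $v_\varepsilon>0$.

**Spectrum.** For $\lambda$ off the two rays, let $\mu=\sqrt{1+\tau\lambda}$. In the equation $(\lambda-\mathcal A)(\phi,\eta)=(f,g)$, the quantity $M=\langle w^2,\phi\rangle$ satisfies

$$\eta=\tau(\mu^2-\partial^2)^{-1}g+\frac{3M}{b\mu}e^{-\mu|x|},\qquad \Big(\lambda-3+\frac9\mu\Big)M=\langle w^2,f\rangle-\frac{3b\tau}{2\mu}\int e^{-\mu|x|}g\,dx .$$

The part of $\phi$ orthogonal to $w^2$ is $S^*(\lambda+1-\partial^2)^{-1}W(f-2w^3\eta(0))$. These formulas give (2.2), the functional $p_\tau$, and the simplicity of $\lambda_\pm$. They also give resolvent bounds $C/|\lambda|$ for large $\lambda$ outside sectors around the rays. Hence $\zeta\mathcal A$ generates an analytic semigroup, uniformly on the compact parameter sets used in (2.4).

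**Proof of Lemma 2.1.** The two diffusion operators generate heat kernels $\mathcal H(\cdot,t)$ at the complex times $\int\zeta$ and $\int\zeta/\tau$. These times lie in a fixed sector $|\arg t|\le\pi/2-c$, so Gaussian bounds hold. The source $\varepsilon^{-1}g(x/\varepsilon)$ has the same $L^1$ norm as $g$, so it enters Duhamel's formula with the integrable factor $|t|^{-1/2}$.

Insert a solution of the frozen limit problem, with data of norm one, into Duhamel's formula for the linearized $\varepsilon$-problem. There are four residuals.

1. By (2.1), the coefficients differ from their limits by $O(\varepsilon e^{-|y|/4})$.
2. Within a step, $\zeta$ and $\tau$ vary by $O(\sigma)$. This changes the heat kernels by $O(\sigma)$ in $L^1$ and by $O(\sigma|t|^{-1/2})$ in $L^\infty$.
3. The limit solution has $|\eta_x|\le C|t|^{-1/2}$, since $\int|\partial_x\mathcal H(x,t)|\,|dt|\le C$ uniformly in $x$. Replacing $\eta(\varepsilon y)$ by $\eta(0)$ therefore costs $O(\varepsilon)$.
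4. For even $g$ with $|g|\le e^{-|y|/4}$,
$$\Big|\int\big(\mathcal H(x-\varepsilon y,t)-\mathcal H(x,t)\big)g(y)\,dy\Big|\le C\min\big(|t|^{-1/2},\varepsilon^2|t|^{-3/2}\big),$$
and the time integral of the right side is $O(\varepsilon)$.

The weakly singular Gronwall inequality [6, §7.1] gives the claim for $D\Phi(0)$. On the support of the cutoff, $u_\varepsilon\ge ce^{-2R}$. The truncated nonlinear terms are therefore holomorphic and quadratically small on a fixed ball, with values in $L^1\cap L^\infty(dy)$. The claims for $\Phi$ follow by contraction.

For the real solution, local existence is standard in the class $0\le v\le Ce^{-|y|/2}$, $u\asymp e^{-|x|}$. Suppose that $\|X\|$ is small. Comparison on $|x|\ge1$ gives $u\ge ce^{-|x|}$. For small fixed $\kappa$ and large fixed $Y$, the function $\kappa e^{-(|y|-Y)/2}$ is then a supersolution for $v$ on $|y|\ge Y$. Hence $v\le Ce^{-|y|/2}$, and the solution continues.

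The second derivatives of $v^3/u^2$ on the segment from $(v_\varepsilon,u_\varepsilon)$ to $(v,u)$ are consequently $O(e^{-|y|/4})$. This bounds the part removed by the cutoff. ∎

## Appendix C. Reduction of the GS model and the coupling at the edge

We prove Lemma 3.1. Define

$$\rho_\pm=\frac{u(\pm(1-\varepsilon|y|),t)}U,\qquad k=(AU)^{-3/2},\qquad \varepsilon\beta=\partial_t\log\sqrt{AU},\qquad g_\pm=\rho_\pm V_\pm^3 .$$

A bar denotes the average over the two signs. Then

$$\partial_tV_\pm=V_\pm''-V_\pm+\varepsilon\beta V_\pm+g_\pm,\qquad \bar\rho=\frac1U-k\mathcal G_+\bar g,\qquad \rho_+-\rho_-=-k\mathcal G_-(g_+-g_-).$$

The kernels of $\mathcal G_+$ and $\mathcal G_-$ are the Neumann and Dirichlet Green's functions of $1-D\partial_x^2$ on $(-1,1)$, evaluated at $(\varepsilon y,\varepsilon y')$. They satisfy

$$\mathcal G_\pm(y,y')=G_\pm-\frac{\varepsilon|y-y'|}{2D}+O\big(\varepsilon^2(y^2+y'^2)\big),\qquad kbG_+=\frac{1-U}U,\qquad kbG_-=\frac1z. \tag{C.1}$$

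The maximum principle gives $v\ge0$ and $0<u\le1$. While $d\le r$, a small multiple of $\cosh(x/2\varepsilon)/\cosh((1-\varepsilon Y)/2\varepsilon)$ is a supersolution on $|x|\le1-\varepsilon Y$, for large fixed $Y$. Hence $V_\pm\le Ce^{-|y|/2}$, and the solution continues.

By the Lipschitz bound on the Green's functions, $\rho_\pm=\rho_\pm(0)+O(\varepsilon|y|)$. Evaluating the two inhibitor equations at $y=0$ then gives $\rho_\pm=1+O(\omega+\varepsilon|y|)$.

**Even part.** Extend the data and source of $\bar V$ by zero outside $I$, solve on $\mathbb R$, and call the result $w+E$. It is $O(e^{-|y|/2})$, and $\bar V$ is the sum of its translates by multiples of $2/\varepsilon$. The two therefore differ on $I$ by $O(e^{-1/2\varepsilon})$.

Let $h=\frac12\int|y-y'|w^3(y')\,dy'$, so that $h''=w^3$. We have

$$\bar g=w^3+3w^2E+w^3(\bar\rho-1)+O(\omega^2e^{-|y|/4}).$$

Insert this into the equation for $\bar\rho$, use (C.1), and solve for the constant term. With $\gamma_+=3(1-U)/b$ and $\rho^0=\frac kD\big(h-\frac{1-U}b\langle w^3,h\rangle\big)$, we obtain

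$$\begin{aligned}
\bar\rho-1&=-\gamma_+\langle w^2,E\rangle+\varepsilon\rho^0+O(\omega^2(1+y^2)),\\
E_t&=L_0E-\gamma_+w^3\langle w^2,E\rangle+\varepsilon(\beta w+w^3\rho^0)+O(\omega^2).
\end{aligned}$$

In the homogeneous equation, $\langle w^2,E\rangle$ evolves at the rate $3-\frac92(1-U)\le-c$. By (A.1), the whole solution then decays exponentially in $L^\infty$. The same triangular structure gives a bounded even stationary solution $\varepsilon V_1$ of the forced equation at frozen $A$, smooth in $A$. Hence

$$\|E-\varepsilon V_1\|_\infty\le C(\delta+\varepsilon)e^{-ct}+C\int_0^te^{-c(t-s)}\omega^2\,ds. \tag{C.2}$$

Since $\omega\le\|E\|_\infty+C\Delta+C\varepsilon$, Gronwall's inequality proves (i) for small $r$.

**Odd part.** Put

$$\tilde n=e^t(AU)^{-1/2}(V_+-V_-),\qquad \eta=e^t(AU)^{-1/2}(\rho_+-\rho_-).$$

Then $\|\tilde n\|_\infty=e^t\Delta$, and $\tilde n$ vanishes on $\partial I$. Subtracting the equations for the two spikes gives, exactly,

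$$\tilde n_t=\tilde n''+\tilde g,\qquad \tilde g=Q\tilde n+B\eta,\qquad \eta=-k\mathcal G_-\tilde g,$$

where $Q=\bar\rho(V_+^2+V_+V_-+V_-^2)$ and $B=\overline{V^3}$. Since $B\ge0$, the maximum principle gives $\|\eta\|_\infty\le C\|\tilde n\|_\infty$. By (C.1),

$$\eta=\eta_0+\varepsilon\eta_1+O\big(\varepsilon^2(1+y^2)\|\tilde n\|_\infty\big),$$

with

$$\eta_0=-kG_-\frac{\langle Q,\tilde n\rangle+\varepsilon\langle B,\eta_1\rangle}{1+kG_-\int B},\qquad \eta_1=\frac k{2D}\int|y-y'|\,\tilde g(y')\,dy'. \tag{C.3}$$

Both $Q-3w^2$ and $B-w^3$ are $O(\omega e^{-|y|/4})$, and $3kG_-/(1+kbG_-)=\gamma_-$. Thus

$$\tilde g=3w^2\tilde n-\gamma_-w^3\langle w^2,\tilde n\rangle+O\big(\omega e^{-|y|/4}\|\tilde n\|_\infty\big).$$

Let $n$ solve $n_t=n''+1_I\tilde g$ on $\mathbb R$ with $n(0)=1_I\tilde n(0)$. Then $\tilde n=\sum_j(-1)^jn(\cdot-2j/\varepsilon)$ on $I$. The function $e^{\varepsilon t-\sqrt\varepsilon|y|}$ is a supersolution of the heat equation, so for $t\le C/\varepsilon$,

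$$|n|\le Ce^{-\sqrt\varepsilon|y|}\Big(\delta+\int_0^t\|\tilde n\|_\infty\,ds\Big).$$

The images, and the values of $n$ outside $I$, therefore carry a factor $e^{-1/\sqrt\varepsilon}$. This proves (ii).

**The coupling.** Under the hypothesis of (iii), (C.2) gives $V_\pm=w+\varepsilon V_1+O(\varepsilon^2)$ and $\rho_\pm=1+\varepsilon\rho_1+O(\varepsilon^2(1+y^2))$, where

$$\rho_1=\frac kDh+\text{const},\qquad L_0V_1+w^3\rho_1+\beta w=0 .$$

Using also $|V_\pm-w|\le Ce^{-|y|/2}$, we get

$$Q=3w^2+\varepsilon Q_1+O(\varepsilon^{3/2}e^{-|y|/4}),\qquad Q_1=6wV_1+3w^2\rho_1,$$

and a similar expansion of $B$. Expanding (C.3) to first order gives the representation in (iii) and the bound on $\ell_A$.

It remains to evaluate $\ell_A(P)$. From now on write $s=\operatorname{sech}y$. Since $\langle w^2,P\rangle=0$ and $3w^2P=3(s^2)''$, we have $\eta_0=O(\varepsilon)$ and $\eta_1=3ks^2/D$ at leading order. Hence

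$$\Gamma(A)=\Big\langle w^2-\frac{3-\lambda}3,\ Q_1P+w^3\eta_1\Big\rangle .$$

At $\lambda=-1$ the first factor equals $-\frac23P$.

Let $Y_1=\sqrt2\,(2s+2ys'-\frac32s^3)$. The identities $L_0(s+ys')=2s$ and $L_0s^3=8s^3-6s^5$ give $L_0Y_1=wP^2$. Also $\langle w,Y_1\rangle=0$. The equation for $V_1$ therefore gives $\langle Q_1,P^2\rangle=\langle Z,\rho_1\rangle$, where

$$Z=3w^2P^2-6w^3Y_1=\big(6s^2-\tfrac92s^4\big)''-12(ys^4)' .$$

Integrate by parts, and add $\langle w^3P,\eta_1\rangle=\frac kD\langle w^3,6s^2-9s^4\rangle$. With $\int s^5=3\pi/8$ and $\int s^7=5\pi/16$, the result is

$$\Gamma(A_e)=-\frac{2k}{3D}\Big(\frac{9b}{16}+12\int_{\mathbb R}y\,s^4h'\,dy\Big).$$

Since $h'(y)=\int_0^yw^3$ has the sign of $y$, both terms in the bracket are positive. Thus $\Gamma(A_e)<0$ for every $D$. ∎
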